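\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\clac}{\mathscr C}
\newcommand{\fam}{\mathcal F}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\td}{\mathrm{td}}

\renewenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\par\noindent\textbf{Proof of #1.} }{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{Additive list coloring in sparse classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An \emph{additive coloring} of a graph labels the vertices with numbers so that adjacent vertices have different sums over their neighborhoods. The additive choice number is the least $k$ such that the labels can always be taken from prescribed lists of size $k$. For planar graphs, the known bounds on this parameter either grow with the maximum degree or require a girth condition. We prove that it is bounded on every class of bounded expansion. The same holds for sums over closed neighborhoods, and for lists in a field of any fixed characteristic. For open neighborhoods and real lists we show that bounded degeneracy suffices, whereas it does not suffice for closed neighborhoods or in characteristic two. Finally, we show that every planar graph has additive choice number at most $881$.
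\end{abstract}

\section{Introduction}

A labeling $f$ of the vertices of a graph $G$ is an \emph{additive coloring} if $\sum_{w\in N(u)}f(w)\ne\sum_{w\in N(v)}f(w)$ for every edge $uv$. The \emph{additive chromatic number} $\eta(G)$ is the least $k$ such that $G$ has an additive coloring with labels in $\{1,\dots,k\}$. The \emph{additive choice number} $\eta_\ell(G)$ is the least $k$ such that, whenever each vertex is given a list of $k$ positive integers, $G$ has an additive coloring from these lists. A labeling is \emph{closed distinguishing} if the sums over $N[u]$ and $N[v]$ differ for every edge $uv$ with $N[u]\ne N[v]$. The corresponding parameters are written $\dis[G]$ and $\dis_\ell[G]$.

Additive colorings were introduced by Czerwi\'nski, Grytczuk and \.Zelazny~\cite{CGZ09} under the name of lucky labelings, and the closed variant by Axenovich et al.~\cite{AHP16}. Without lists, sparse graphs need few labels: planar graphs satisfy $\eta\le468$~\cite{BBC14}, and $\dis$ is bounded on every class of bounded expansion~\cite{AGRU18}. Such results do not pass to lists, since there are graphs with $\eta=1$ and $\eta_\ell$ arbitrarily large~\cite{AA26}. In terms of the maximum degree $\Delta$, it is known that $\eta_\ell\le\Delta^2-\Delta+1$ for $\Delta\ge2$~\cite{AGMZ13}, that $\eta_\ell\le d\Delta+1$ for $d$-degenerate graphs~\cite{AHP16}, and that $\eta_\ell\le2\Delta+25$ for planar graphs~\cite{LL22}. The recent bound $\Delta+1$ of~\cite{KK26} applies to lists of consecutive integers. Constant bounds on $\eta_\ell$ have been obtained for planar graphs of girth at least $5$~\cite{BJW20} and for some other special classes~\cite{CGZ09,G24}. These works leave open whether $\eta_\ell$ is bounded on the class of all planar graphs. We prove that it is.

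Our starting point is the method of Gon\c{c}alves, Parreau and Pinlou~\cite{GPP13} for locally identifying colorings. They place each edge, with the vertices that distinguish its ends, in one of boundedly many subgraphs of small tree-depth. They select few distinguishing vertices by Bondy's theorem, and combine partial solutions by a product of colorings. A product of colorings cannot be drawn from arbitrary lists. We replace it by a product of polynomials in positive characteristic, in which each factor uses its own digit of the exponents.

In Section~\ref{sec:be} we use this product and low tree-depth colorings to bound both $\eta_\ell$ and $\dis_\ell$ on classes of bounded expansion. In Section~\ref{sec:deg} we bound $\eta_\ell$ in terms of the degeneracy alone. In Section~\ref{sec:planar} we give a separate argument for planar graphs, which yields the bound $881$. We do not expect any of these bounds to be tight, and the last one does not improve the bound $468$ for labelings without lists.

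We begin with notation and the algebraic tools.

\section{Notation and preliminary results}

Graphs are finite and simple. For a set $F$ of edges, $V(F)$ is the set of their ends and $d_F(u)$ is the number of edges of $F$ at $u$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors.

Let $G=(V,E)$ be a graph, with a variable $x_v$ for each vertex $v$, and put $s_v=\sum_{w\in N(v)}x_w$. We orient each edge $uv$ arbitrarily and define the linear forms
\[
\lambda_{uv}=s_u-s_v,\qquad \bar\lambda_{uv}=(s_u+x_u)-(s_v+x_v).
\]
Their coefficients lie in $\{0,1,-1\}$, and $\lambda_{uv}\neq0$ because the coefficient of $x_v$ in it is $1$. An additive coloring is a point at which no $\lambda_{uv}$ vanishes. A closed distinguishing labeling is a point at which no nonzero $\bar\lambda_{uv}$ vanishes. Both notions make sense for labels in any field. The \emph{restriction} of a form to a set $X\subseteq V$ is obtained by setting $x_w=0$ for all $w\notin X$.

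A polynomial is \emph{$k$-light} if it contains, with a nonzero coefficient, a monomial in which every exponent is less than $k$. Thus the polynomials that are not $k$-light form the ideal generated by the powers $x_v^k$. An integer polynomial that is $k$-light modulo a prime is also $k$-light in characteristic zero. We use the Combinatorial Nullstellensatz in the following form.

\begin{theorem}[Alon~\cite{A99}]\label{thm:cn}
Let $P$ be a homogeneous $k$-light polynomial over a field. If each variable is given a list of $k$ elements of the field, then $P$ is nonzero at some point chosen from the lists.
\end{theorem}

The next lemma is our substitute for a product of colorings. It rests on standard properties of the Frobenius map. Related uses of this map for avoiding linear forms appear in the work of Alon and Tarsi~\cite{AT89} and of DeVos~\cite{D00}.

\begin{lemma}\label{lem:product}
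Let $p$ be a prime and $q$ a power of $p$. The following hold over $\F_p$.
\begin{itemize}
\item[$(i)$] Being $q$-light is invariant under invertible linear changes of variables.
\item[$(ii)$] If $P$ is homogeneous and $p$-light, and $Q$ is $q$-light, then $PQ$ is $pq$-light.
\end{itemize}
\end{lemma}

\begin{proof}
Since $(\sum c_vx_v)^q=\sum c_vx_v^q$, the ideal generated by the $x_v^q$ is invariant under linear changes of variables. This gives $(i)$.

For $(ii)$, let $x^\alpha$ and $x^\beta$ be monomials of $P$ and $Q$ whose exponents are less than $p$ and $q$ respectively. The polynomial $Q^p$ is obtained from $Q$ by replacing each $x_v$ by $x_v^p$. Suppose that $\alpha'+p\beta'=\alpha+p\beta$, where $x^{\alpha'}$ is a monomial of $P$. Then $\alpha'\equiv\alpha\pmod p$, so $\alpha'\ge\alpha$ in every coordinate, and homogeneity gives $\alpha'=\alpha$. Hence $x^{\alpha+p\beta}$ has a nonzero coefficient in $PQ^p$. Its exponents are at most $p-1+p(q-1)<pq$. So $PQ^p$ is $pq$-light, and therefore so is its divisor $PQ$.
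\end{proof}

\begin{corollary}\label{cor:rank}
Let $\fam$ be a finite family of linear forms over $\F_p$, possibly with repetitions, and let $a$ be a positive integer. If every subfamily of rank $r$ has at most $ar$ members, then the product of the forms of $\fam$ is $p^a$-light.
\end{corollary}

\begin{proof}
By the matroid partition theorem~\cite{E65}, the hypothesis implies that $\fam$ can be split into $a$ linearly independent families. After a change of variables, the product of one such family is a product of distinct variables. It is therefore $p$-light by Lemma~\ref{lem:product}$(i)$. Now apply Lemma~\ref{lem:product}$(ii)$ $a-1$ times.
\end{proof}

We also need a linear analogue of Bondy's theorem~\cite{B72}.

\begin{lemma}\label{lem:bondy}
Let $\fam$ be a family of linear forms of rank $r$ over a field. There is a set $X$ of $r$ variables such that distinct forms in the span of $\fam$ have distinct restrictions to $X$. In particular, if the forms of $\fam$ are nonzero and each variable occurs in at most $D$ of them, then $|\fam|\le Dr$.
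\end{lemma}

\begin{proof}
Take for $X$ a basis of the columns of the coefficient matrix. A linear combination of rows that is zero in these columns is zero in all columns. In particular, every nonzero form of $\fam$ contains a variable of $X$.
\end{proof}

\section{Bounded expansion classes of graphs}\label{sec:be}

A graph has \emph{tree-depth} at most $t$ if there is a rooted forest on its vertex set in which every path from a root to a leaf has at most $t$ vertices, and every edge of the graph joins a vertex to one of its ancestors. A \emph{low tree-depth coloring} with parameter $t$ is a vertex coloring in which any $i\le t$ classes induce a graph of tree-depth at most $i$. We write $\chi^{\td}_t(G)$ for the least number of colors in such a coloring.

For $X\subseteq V$, the \emph{$X$-type} of a vertex $v$ is the vertex $v$ itself if $v\in X$, and the set $N(v)\cap X$ otherwise. The $X$-type of an oriented edge is the ordered pair of the $X$-types of its ends. We first count types in graphs of small tree-depth.

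\begin{proposition}\label{prop:td}
Let $H$ be a graph of tree-depth at most $t$ and let $X\subseteq V(H)$ be nonempty. The oriented edges of $H$ have at most $t\,4^{t+1}|X|$ distinct $X$-types.
\end{proposition}

A low tree-depth coloring transfers this estimate to an arbitrary graph. Counting arguments of this kind were used for neighborhood complexity by Reidl, S\'anchez Villaamil and Stavropoulos~\cite{RSS19}. Combined with Corollary~\ref{cor:rank}, the estimate gives the following result.

\begin{theorem}\label{thm:be}
Let $G$ be a $d$-degenerate graph, and put
\[
t=2d+2,\qquad a=(d+1)\,t\,4^{t+1}\,\chi^{\td}_t(G)^t.
\]
Let $\F$ be a field. Let $p$ be its characteristic if this is positive, and let $p=3$ otherwise. If each vertex is given a list of $p^a$ elements of $\F$, then $G$ has an additive coloring from these lists, and it also has a closed distinguishing labeling from these lists.
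\end{theorem}

Classes of bounded expansion include all proper minor closed classes. They can be described as follows.

\begin{theorem}[Ne\v set\v ril and Ossona de Mendez~\cite{NO08}]\label{thm:no}
A class $\clac$ has bounded expansion if and only if, for every $t$, the parameter $\chi^{\td}_t$ is bounded on $\clac$.
\end{theorem}

Such a class has bounded degeneracy, since for $t=2$ any two color classes induce a forest. Theorems~\ref{thm:be} and~\ref{thm:no} thus give:

\begin{corollary}\label{cor:be}
Both $\eta_\ell$ and $\dis_\ell$ are bounded on every class of bounded expansion.
\end{corollary}

Theorem~\ref{thm:be} fails in two ways if we only assume bounded degeneracy. First, subdivide every edge of $K_n$ twice. The resulting graph is $2$-degenerate. On a subdivided edge $wuvw'$ we have $\bar\lambda_{uv}=x_w-x_{w'}$, so a closed distinguishing labeling needs $n$ labels (see also~\cite{DM16}).

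Second, let $k\ge2$ and let $\F$ be a finite field of characteristic two with $|\F|\ge2k$. For each $k$-subset of $\F$, create a vertex having this subset as its list. Add a vertex $u$. For each pair $\{w,w'\}$ of the initial vertices, add a vertex adjacent to $w$, $w'$ and $u$. The new vertices receive arbitrary lists, and the graph is $3$-degenerate. In any labeling from the lists, more than half of the elements of $\F$ occur on the initial vertices, and some element occurs twice. So the sums $f(w)+f(w')+f(u)$ take every value in $\F$, and $u$ has the same sum as one of its neighbors.

\medskip

We turn to the proofs.

\begin{proofof}{Proposition~\ref{prop:td}}
Fix a rooted forest showing that $H$ has tree-depth at most $t$. Let $Y$ consist of the vertices of $X$ and their ancestors, so that $|Y|\le t|X|$. The $Y$-type of a vertex determines its $X$-type, so it is enough to count $Y$-types.

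A vertex outside $Y$ has no descendant in $Y$, so its $Y$-type is a set of its ancestors. Consider an edge, and let $v$ be its deeper end. The $Y$-types of both ends involve only vertices of $Y$ on the path from the root to $v$. If there are such vertices, let $z$ be the deepest one, and otherwise let $z$ be any vertex of $Y$. Each of the two types is then a vertex, or a set of vertices, of the path from the root to $z$. For a given $z$, this leaves at most $(t+2^t)^2\le4^{t+1}$ ordered pairs.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:be}}
Order the vertices so that each has at most $d$ earlier neighbors. Fix a low tree-depth coloring with parameter $t$ and $\chi=\chi^{\td}_t(G)$ colors.

We first show that, for every $X\subseteq V$, the forms $\lambda_e$ have at most $a|X|$ distinct nonzero restrictions to $X$, and that the same holds for the forms $\bar\lambda_e$. Let $X^+$ consist of the vertices of $X$ and their earlier neighbors. Then $|X^+|\le(d+1)|X|$. If $v\notin X^+$, all neighbors of $v$ in $X$ come before $v$, so there are at most $d$ of them.

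For an edge $uv$, consider its two ends together with, for each end outside $X^+$, the neighbors of that end in $X$. These are at most $t$ vertices. Choose a $t$-tuple $A$ of colors containing all their colors, and assign $uv$ to $A$. Let $H_A$ be the subgraph induced by the colors of $A$. It has tree-depth at most $t$. Put $X_A=X^+\cap V(H_A)$.

The $X_A$-type of $u$ in $H_A$ determines the restrictions of $s_u$ and $s_u+x_u$ to $X$. Indeed, if $u\in X^+$, this type is $u$ itself. Otherwise $u\notin X$, and $N_G(u)\cap X$ is the intersection of the type with $X$. The same applies to $v$. If $X_A$ is empty, all these restrictions are zero. By Proposition~\ref{prop:td}, the edges assigned to $A$ therefore give at most $t\,4^{t+1}(d+1)|X|$ nonzero restrictions. There are $\chi^t$ tuples, which proves the assertion.

Now let $\fam$ be the set of distinct forms $\lambda_e$ modulo $p$. Consider a subset of $\fam$ of rank $r$. By Lemma~\ref{lem:bondy}, its members have distinct nonzero restrictions to some set of $r$ variables. Hence it has at most $ar$ members. By Corollary~\ref{cor:rank}, the product of the forms of $\fam$ is $p^a$-light over $\F_p$.

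If $\F$ has characteristic $p$, Theorem~\ref{thm:cn} gives an additive coloring. If $\F$ has characteristic zero, observe that forms with coefficients in $\{0,1,-1\}$ are equal if and only if they are equal modulo $3$. So the product of the distinct integer forms $\lambda_e$ is $3^a$-light, and Theorem~\ref{thm:cn} applies again. The same argument works for the nonzero forms $\bar\lambda_e$.
\end{proofof}

\section{Degenerate graphs}\label{sec:deg}

The second example of Section~\ref{sec:be} shows that a bound on $\eta_\ell$ in terms of the degeneracy cannot come from characteristic two alone. We combine Corollary~\ref{cor:rank} with an argument over the reals. For $F\subseteq E$, put $P_F=\prod_{e\in F}\lambda_e$.

\begin{theorem}\label{thm:deg}
Let $d\ge1$ be an integer, and let $G=(V,E)$ be a graph in which every subgraph with $n$ vertices has at most $dn$ edges. Then $P_E$ is $2^{9d^3}$-light over $\R$.
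\end{theorem}

Together with Theorem~\ref{thm:cn}, this gives:

\begin{corollary}
For $d\ge1$, every $d$-degenerate graph $G$ satisfies $\eta_\ell(G)\le2^{9d^3}$.
\end{corollary}

Conversely, if $P_E$ is $k$-light then $|E|\le(k-1)|V|$, by comparing degrees. So on a hereditary class, the polynomials $P_E$ are $k$-light for a fixed $k$ exactly when the degeneracy is bounded.

The real ingredient is a form of the hard Lefschetz property of truncated polynomial rings, due to Stanley~\cite{S80}. We include the usual $\mathfrak{sl}_2$ proof (see also Proctor~\cite{P82}).

\begin{lemma}\label{lem:lef}
Let $x^\alpha$ be a monomial of a real polynomial $Q$. Let $J$ be a set of variables, let $y=\sum_{i\in J}x_i$, and let $C$ and $m$ be nonnegative integers with $m\le C|J|$. Then $y^mQ$ has a monomial $x^\beta$ with $\beta_i=\alpha_i$ for $i\notin J$ and $\beta_i\le2\alpha_i+2C$ for $i\in J$.
\end{lemma}

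\begin{proof}
By extracting the coefficient of $\prod_{i\notin J}x_i^{\alpha_i}$ and then a homogeneous component, we may assume that $Q$ involves only variables of $J$ and is homogeneous of degree $\delta=\sum_{i\in J}\alpha_i$. Put $k_i=2\alpha_i+2C$ and $K=\sum_{i\in J}k_i$, so that $K\ge2\delta+2m$. The polynomial $Q$ is nonzero in the ring
\[
\R[x_i:i\in J]\,/\,(x_i^{k_i+1}:i\in J).
\]
It suffices to show that multiplication by $y$ is injective on each homogeneous part of degree $j<K/2$ of this ring.

Define an inner product for which the monomials are orthogonal and
\[
\|x^\gamma\|^2=\prod_{i\in J}\ \prod_{h=1}^{\gamma_i}h(k_i+1-h).
\]
Let $M_i$ be multiplication by $x_i$. Its adjoint $M_i^*$ maps $x^\gamma$ to $\gamma_i(k_i+1-\gamma_i)\,x^\gamma/x_i$. Hence $M_i^*$ commutes with $M_{i'}$ for $i'\neq i$, and
\[
(M_i^*M_i-M_iM_i^*)\,x^\gamma=(k_i-2\gamma_i)\,x^\gamma.
\]
For $M=\sum_iM_i$ and $g$ homogeneous of degree $j$, we get $\|Mg\|^2=\|M^*g\|^2+(K-2j)\|g\|^2$. This is positive when $g\ne0$ and $j<K/2$.
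\end{proof}

\begin{proofof}{Theorem~\ref{thm:deg}}
Put $k=2^{9d^3}$ and $C=4d^2$. We show by induction on $|F|$ that $P_F$ is $k$-light for every $F\subseteq E$. This is clear for $F=\emptyset$. Let $F\ne\emptyset$, $U=V(F)$ and $n=|U|$.

We first find a nonempty set $I\subseteq U$ with the following properties:
\begin{itemize}
\item[$(a)$] each vertex of $I$ has at most $2d$ neighbors in $U$;
\item[$(b)$] each $u\in U$ with a neighbor in $I$ satisfies $d_F(u)\le C\,|N(u)\cap I|$.
\end{itemize}
Let $L$ be the set of vertices of degree at most $2d$ in $G[U]$. This graph has no isolated vertex, so $(2d+1)(n-|L|)+|L|\le2dn$, that is, $|L|\ge n/(2d)$. Start with $I=L$. As long as some $u$ violates $(b)$, delete its neighbors from $I$. Each $u$ causes at most one deletion step, which removes fewer than $d_F(u)/C$ vertices. In total we delete fewer than $2|F|/C\le n/(2d)$ vertices, so the final set $I$ is nonempty.

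For $u\in U$, let $y_u$ be the restriction of $s_u$ to $I$. By $(a)$, each variable occurs in at most $2d$ of the forms $y_u$. Let $F_1$ be the set of edges $uv\in F$ with $y_u\ne y_v$, and let $F_2=F\setminus F_1$. Every edge of $F$ with an end in $I$ belongs to $F_1$, so $F_1\ne\emptyset$. By induction, $P_{F_2}$ is $k$-light. It contains no variable of $I$. The part of $P_F$ of degree $|F_1|$ in the variables of $I$ is
\[
R\cdot P_{F_2},\qquad\text{where } R=\prod_{uv\in F_1}(y_u-y_v).
\]
The two factors have no variable in common, so it remains to show that $R$ is $k$-light.

Let $F^*$ be the set of edges $uv\in F_1$ for which both $y_u$ and $y_v$ are nonzero. Consider $F'\subseteq F^*$. Let $r$ be the rank modulo $2$ of the forms $y_u-y_v$ with $uv\in F'$, and let $c$ be the number of components of the graph $(V(F'),F')$. Choose one edge in each component. The corresponding $c$ forms are nonzero modulo $2$. The chosen edges are disjoint, so each variable occurs in at most $2d$ of these forms. Lemma~\ref{lem:bondy} gives $c\le2dr$. Next, the forms $y_u$ with $u\in V(F')$ are nonzero modulo $2$ and have rank at most $r+c$. Lemma~\ref{lem:bondy} gives $|V(F')|\le2d(r+c)$. Therefore
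\[
|F'|\le d\,|V(F')|\le br,\qquad\text{where } b=2d^2(2d+1).
\]
By Corollary~\ref{cor:rank}, the polynomial $Q=\prod_{uv\in F^*}(y_u-y_v)$ is $2^b$-light modulo $2$, and hence over $\R$.

Each edge of $F_1\setminus F^*$ has exactly one end $u$ with $y_u\ne0$. Thus $R=\pm Q\prod_uy_u^{m_u}$, where the product is over the vertices $u\in U$ with $y_u\neq0$. By $(b)$ we have $m_u\le d_F(u)\le C|N(u)\cap I|$. Start from a monomial of $Q$ with exponents less than $2^b$, and apply Lemma~\ref{lem:lef} to the factors $y_u^{m_u}$ one after another. Each exponent is affected at most $2d$ times, and each time its sum with $2C$ at most doubles. We obtain a monomial of $R$ whose exponents are less than
\[
2^{2d}(2^b+8d^2)\le2^{b+2d+1}\le2^{9d^3}.
\]
\end{proofof}

\section{Planar graphs}\label{sec:planar}

Planar graphs satisfy the hypothesis of Theorem~\ref{thm:deg} with $d=3$. In this section we obtain a much smaller bound for them.

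\begin{theorem}\label{thm:planar}
Every planar graph has an additive coloring from any lists of $881$ real numbers. In particular, $\eta_\ell(G)\le881$ for every planar graph $G$.
\end{theorem}

The idea is to find two variables that play almost the same role in the forms $\lambda_e$. This is a planar version of the packing phenomenon of Haussler~\cite{H95}, and we prove it directly. Call a set $F\subseteq E$ \emph{reduced} if no two forms $\lambda_e$ with $e\in F$ are equal up to sign. We write $\mathbf e_w$ for the unit vector of a vertex $w$.

\begin{proposition}\label{prop:near}
Let $G$ be planar and let $F\subseteq E$ be nonempty and reduced. There is a vector $z$ of the form $\mathbf e_w$ or $\mathbf e_w-\mathbf e_{w'}$ such that the number of edges $e\in F$ with $\lambda_e(z)\ne0$ is between $1$ and $879$.
\end{proposition}

We first deduce the theorem.

\begin{proofof}{Theorem~\ref{thm:planar}}
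Let $F\subseteq E$ contain one edge for each form $\lambda_e$ up to sign. By Theorem~\ref{thm:cn}, it suffices to show that $P_F$ is $881$-light modulo the prime $881$.

Apply Proposition~\ref{prop:near}, remove the edges whose forms do not vanish at $z$, and repeat. This produces vectors $z_1,\dots,z_m$ and a partition of $F$ into nonempty sets $F_1,\dots,F_m$ of size at most $879$. The forms of $F_j$ vanish at $z_1,\dots,z_{j-1}$ but not at $z_j$. This remains true modulo $881$, because all the values lie between $-2$ and $2$.

It follows that $z_1,\dots,z_m$ are linearly independent over $\F_{881}$. Complete them to a basis, and let $\xi_1,\xi_2,\dots$ be the coordinates in this basis. The first coordinate occurring in a form of $F_j$ is $\xi_j$. So the lexicographically leading monomial of $P_F$ is $\prod_j\xi_j^{|F_j|}$. We conclude by Lemma~\ref{lem:product}$(i)$.
\end{proofof}

In the remaining proof we use three consequences of Euler's formula. Let $S$ be a set of vertices of a planar graph.
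\begin{itemize}
\item[(E1)] There are at most $3|S|$ edges inside $S$.
\item[(E2)] At most $3|S|$ pairs of vertices of $S$ can be assigned distinct common neighbors outside $S$.
\item[(E3)] We have $\sum_{w\notin S}\max(0,|N(w)\cap S|-2)\le2|S|$.
\end{itemize}
For (E2), the pairs form a simple graph whose subdivision is planar. For (E3), apply the edge bound for bipartite planar graphs to $S$ and the vertices outside $S$ with at least three neighbors in $S$.

\medskip

\begin{proofof}{Proposition~\ref{prop:near}}
The \emph{column} of a vertex $w$ is the vector $(\lambda_e(\mathbf e_w))_{e\in F}$. We group the vertices with a nonzero column into \emph{classes}, according to their columns. Every vertex of $U=V(F)$ belongs to a class. Let $W$ contain one vertex from each class.

\begin{claim}\label{cl:count}
$|F|\le20|W|$.
\end{claim}

For a class $Q$, let $B(Q)$ be the set of vertices joined to $Q$ by an edge of $F$. Let $uv\in F$ with $u\in Q$. The coefficient of $x_u$ in $s_v-s_u$ is $1$, so every $u'\in Q$ has coefficient $1$ in this form and is adjacent to $v$. Thus every vertex of $B(Q)$ is adjacent to every vertex of $Q$. In particular, $B(Q)\cap Q=\emptyset$.

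Call a class \emph{small} if it has at most two vertices, and \emph{large} otherwise. Let there be $m_1$ small classes and $m_2$ large ones. As $G$ contains no $K_{3,3}$, a large class $Q$ has $|B(Q)|\le2$, and its vertices $u$ have $d_F(u)\le2$. Let $B$ be the union of the sets $B(Q)$ over the large classes, and let $R$ be the union of $W$ and the small classes. Then $|B|\le2m_2$ and $|R|\le2m_1+m_2$. Each edge of $F$ falls under one of the following cases.

\emph{Case 1: both ends lie in large classes.} A large class $Q$ meets at most four such edges, since their other ends are at most two vertices, each incident with at most two edges of $F$. Each of these edges meets two classes, so there are at most $2m_2$ of them.

\emph{Case 2: both ends lie in $R$.} There are at most $3|R|$ such edges, by (E1).

\emph{Case 3: the edge is $uv$, where $u\notin R$ and $v$ lies in a small class.} Here $u$ lies in a large class and $v\in B\cap R$. Put $T=N(u)\cap R$. By (E3), at most $2|R|$ vertices $u$ have $|T|\ge3$, and they account for at most $4|R|$ edges.

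Suppose that $|T|\le2$. The pair $(T,v)$ determines the restriction of $s_u-s_v$ to $W$. This restriction determines the whole form, because every nonzero column is the column of a vertex of $W$. Since $F$ is reduced, $(T,v)$ determines the edge. There are at most $|B|$ pairs with $T=\{v\}$. By (E2), at most $3|R|$ sets $T$ of size two occur. Such a set gives two pairs only if it is contained in $B\cap R$, and by (E2) this happens for at most $3|B|$ sets. So Case~3 covers at most $7|R|+4|B|$ edges.

Altogether,
\[
|F|\le2m_2+10|R|+4|B|\le20(m_1+m_2)=20|W|,
\]
which proves Claim~\ref{cl:count}.

\medskip

Order $U$ by nonincreasing value of $d_F$. The \emph{word} of $w\in W$ is the set $N(w)\cap U$ listed in this order. The word determines the column, so these words are distinct and nonempty. Let $\mathcal T$ be the tree of all their prefixes, rooted at the empty word. We give the tree edge from a prefix ending in $u$ to its parent the length $d_F(u)$.

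\begin{claim}\label{cl:tree}
The total length of $\mathcal T$ is at most $22|F|$.
\end{claim}

For $i\ge1$, let $S_i=\{u\in U:d_F(u)\ge i\}$, which is an initial segment of the order. The total length of $\mathcal T$ is the sum, over all $i\geq 1$, of the number of nonempty prefixes having all their letters in $S_i$. Since $\sum_i|S_i|=2|F|$, it suffices to show that for $S=S_i$ there are at most $11|S|$ such prefixes.

At most $|S|$ of them have one letter. A vertex $w\in W\cap S$ gives at most $\max(0,|N(w)\cap S|-1)$ longer ones. Applying (E1) to the non-isolated vertices of $G[S]$, we see that these numbers add up to at most $5|S|$. The vertices $w\in W\setminus S$ give at most $3|S|$ distinct prefixes with two letters by (E2), and at most $2|S|$ with more than two letters by (E3). This proves Claim~\ref{cl:tree}.

\medskip

Mark the root of $\mathcal T$ and the $|W|$ words. A closed walk traversing each edge of $\mathcal T$ twice visits all $|W|+1$ marked nodes. By the two claims, its length is at most $44|F|\le880|W|$. Hence two distinct marked nodes are at distance at most $879$.

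If these nodes are the words of $w$ and $w'$, put $z=\mathbf e_w-\mathbf e_{w'}$. If they are the root and the word of $w$, put $z=\mathbf e_w$. The columns of the vertices of $W$ are distinct and nonzero, so $\lambda_e(z)\ne0$ for some $e\in F$. Any such edge has an end that is a letter of exactly one of the two words. Each such letter $u$ contributes $d_F(u)$ to the distance between the two words in $\mathcal T$. There are therefore at most $879$ such edges.
\end{proofof}

\end{document}
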